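\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{Multi-dimensional backward stochastic differential equations\\ of quadratic generators: necessary and sufficient conditions\\ for global solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the question of which systems of backward stochastic differential equations (BSDEs), with generators given by quadratic forms in $z$, have a bounded solution for every bounded terminal value. For two equations we give a complete answer, in any Brownian dimension and with no structural assumption. If the Brownian motion is one-dimensional or the generator is rotation invariant, the system is solvable exactly when the discriminant of an explicit cubic is non-negative; up to a linear change of unknowns and a Girsanov term, the example of Frei and dos Reis is then the only obstruction. For any number of equations, we give an algebraic necessary and sufficient condition for generators that are triangular up to a Girsanov term. This class contains all permutation-symmetric systems. For instance, the system with $g^i=|z^i|^2+\eps\sum_{j\ne i}|z^j|^2$ is solvable if and only if $-1/(n-1)\le\eps\le1/(n+1)$.

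\medskip
\noindent\emph{Keywords:} Multi-dimensional BSDE; quadratic generator; global solvability; non-existence; BMO martingale.

\noindent\emph{2010 MSC:} 60H10.
\end{abstract}

\section{Introduction}

Let $T>0$, and let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)_{t\in[0,T]}$. We consider the system of $n$ backward stochastic differential equations
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(Z_s)\dd s-\int_t^TZ_s\dd B_s,\qquad t\in[0,T].
\end{equation}
The terminal value $\xi$ is a bounded $\F_T$-measurable random vector in $\R^n$, each component of the generator $g:\R^{n\times d}\to\R^n$ is a quadratic form, and the unknown is an adapted pair $(Y,Z)$ with values in $\R^n\times\R^{n\times d}$.

Pardoux and Peng \cite{PP} solved BSDEs with Lipschitz generators in every dimension, and Kobylanski \cite{Ko} solved scalar BSDEs with quadratic generators and bounded terminal values. The corresponding problem for systems was posed by Peng \cite{Pe}. Tevzadze \cite{Te} solved it for small terminal values. Without smallness a solution may fail to exist: Frei and dos Reis \cite{FR} found a bounded terminal value for which the system with $n=2$, $d=1$ and
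\begin{equation}\label{fdr}
g^1(z)=0,\qquad g^2(z)=|z^1|^2+\tfrac12|z^2|^2
\end{equation}
has no solution. The problem thus became one of deciding \emph{which} quadratic systems are solvable.

Many sufficient conditions are now known. Cheridito and Nam \cite{CN} treated projectable generators, and Hu and Tang \cite{HT} introduced diagonally quadratic ones. Fan, Hu and Tang \cite{FHT1} allowed a strictly and diagonally quadratic generator to grow like $|z^j|^{1+\delta}$, $\delta<1$, in the off-diagonal rows, and obtained the first general result for unbounded terminal values; see also \cite{FHT3}. Triangular generators were studied by Luo \cite{Lu} and by Jackson and \v Zitkovi\'c \cite{JZ}, further structures by Jackson \cite{Ja}, and certain quadratic interactions by Fan, Hu and Tang \cite{FHT2}. In the Markovian setting, Xing and \v Zitkovi\'c \cite{XZ} obtained global solutions under the structure condition of Bensoussan and Frehse \cite{BF2} together with an a priori boundedness condition. The closest work to ours is that of Wang \cite{Wa}. For $n=2$, $d=1$ and $g^i=z^i(z^1+z^2)-\frac{\alpha_i}2(z^i)^2$, it proves existence for every bounded terminal value, and shows that uniqueness fails for most parameters. To our knowledge, none of these works gives a condition that is necessary as well as sufficient for the solvability of a general class of coupled quadratic systems.

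This paper gives two such conditions. The first one (Theorem \ref{thm:two}) settles the problem for $n=2$, for all quadratic forms and all $d$. The second one (Theorem \ref{thm:tri}) holds for all $n$ and concerns generators of the form $g_0(z)+zh(z)$, with $g_0$ triangular and $h$ an arbitrary linear map. The term $zh(z)$ couples every equation to every other one. This class contains all symmetric systems, and we obtain sharp thresholds in the critical case $\delta=1$ left aside in \cite{FHT1}. Our generators have no lower-order terms, so our results complement those of \cite{FHT1} and do not contain them. Systems of three or more equations outside the above class are not treated.

The main difficulty is the lack of uniqueness. It rules out a contraction argument for existence. It also means that a solution which blows up does not prove non-existence, since another solution might not blow up. For existence, we select a convergent sequence of approximate solutions. The selection combines the random subsequence lemma of arbitrage theory \cite{KS} with Zorn's lemma and the Mittag-Leffler argument for inverse limits. The estimates use Lyapunov functions and positively spanning vectors, two ideas from \cite{BF2,XZ}. For non-existence, we show that solutions with bounded $Z$ are stable among all bounded solutions, so that solvability \emph{forces} an a priori estimate on them. (Stability at a different class of reference solutions is used in \cite{Wa} to prove generic uniqueness.) The remaining two-dimensional systems are solved by a forward construction, in which the noise is accelerated near time $T$ as in Dudley's representation theorem \cite{Du}.

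Section 2 contains the notations and the main results. Sections 3 and 4 prove the two directions of Theorem \ref{thm:tri}. Section 5 deals with two equations and Section 6 with symmetric systems. Two auxiliary results are proved in the Appendix.

\section{Notations and statement of main results}

\subsection{Notations}

For $z\in\R^{n\times d}$, we write $z^i$ for its $i$th row, and $z^{<k}$ and $z^{\le k}$ for its first $k-1$ and first $k$ rows. The same notation is used for the components of $y\in\R^n$ and of $g$. Vectors in $\R^n$ are columns, $({\bf e}_i)$ is the standard basis, and $|\cdot|$ is the Euclidean norm. Conditional expectation given $\F_\tau$ is denoted by $\E_\tau$. The letter $C$ stands for a finite constant that may change from line to line.

We denote by $\s^\infty$ the space of bounded continuous adapted processes, with the supremum norm $\|\cdot\|_\infty$, and by $\mathcal H^2$ the space of progressively measurable $Z$ with $\E\int_0^T|Z_s|^2\dd s<\infty$. The space $\BMO$ consists of those $Z$ for which
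\[
\|Z\|_\BMO^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_s|^2\dd s\Big\|_\infty<\infty ,
\]
where $\tau$ runs over the stopping times in $[0,T]$. We use the following facts from Kazamaki \cite{Ka}; see also \cite[Lemma A.4]{HT}. If $a\in\BMO$, then $\E(\int_0^T|a_s|^2\dd s)^2\le2\|a\|_\BMO^4$. The stochastic exponential of $\int a\dd B$ defines a probability $\Q\sim\PP$, and the $\BMO$ norms under $\PP$ and $\Q$ are equivalent, with constants depending only on a bound for $\|a\|_\BMO$.

Throughout, the components of $g$ are quadratic forms. We call $g$ \emph{solvable} if BSDE \eqref{bsde} has a solution in $\s^\infty\times\BMO$ for every bounded $\xi$. For an invertible $n\times n$ matrix $A$, the change of unknown $Y\mapsto AY$ replaces $g$ by $Ag(A^{-1}\cdot)$. We call these two generators \emph{equivalent}; one is solvable if and only if the other is.

A vector $\nu\ne0$ is called \emph{bounding} for $g$ if $\nu\cdot g(z)\le0$ whenever $\nu^\top z=0$. Projecting $z$ on the subspace $\{\nu^\top z=0\}$, we then get
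\begin{equation}\label{bounding}
\nu\cdot g(z)\le C|\nu^\top z|\,|z|,\qquad z\in\R^{n\times d},
\end{equation}
which is the inequality in the weak a priori boundedness condition of \cite{XZ}. Finally, we set
\[
\Lc_g\varphi(y,z):=\tfrac12{\rm tr}\big(z^\top D^2\varphi(y)z\big)-D\varphi(y)\cdot g(z).
\]
Thus $\varphi(Y)$ has drift $\Lc_g\varphi(Y,Z)$ when $(Y,Z)$ solves \eqref{bsde}.

\subsection{Statement of the main results}

Our first result concerns $n=2$. For $p\in\R$ and $\eta\in\R^{1\times d}$, put
\[
P_p(\eta):=g^2(\eta,p\eta)-p\,g^1(\eta,p\eta).
\]
Consider the following two conditions.
\begin{itemize}
\item[(H1)] $g^1(z)=0$ whenever $z^1=0$.
\end{itemize}
Under (H1), $P_p$ has degree at most two in $p$. Let $P_\infty$ be the coefficient of $p^2$.
\begin{itemize}
\item[(H2)] For every $p\in\R\cup\{\infty\}$, the quadratic form $P_p$ takes a positive value.
\end{itemize}

\begin{thm}\label{thm:two}
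Let $n=2$ and $d\ge1$. Then $g$ fails to be solvable if and only if it is equivalent to a generator satisfying (H1) and (H2).
\end{thm}

\begin{cor}\label{cor:disc}
Let $n=2$ and $g^i(z)=\sum_{j,l}g^i_{jl}\,z^j\cdot z^l$, which is always the case when $d=1$. Put $q^i(x)=\sum_{j,l}g^i_{jl}x_jx_l$ and
\[
x_1q^2(x)-x_2q^1(x)=c_0x_1^3+c_1x_1^2x_2+c_2x_1x_2^2+c_3x_2^3 .
\]
Then $g$ is solvable if and only if
\begin{equation}\label{disc}
c_1^2c_2^2-4c_0c_2^3-4c_1^3c_3-27c_0^2c_3^2+18c_0c_1c_2c_3\ge0 .
\end{equation}
If \eqref{disc} fails, then $g$ is equivalent to the sum of the generator \eqref{fdr} and a term $zh(z)$, with $h:\R^{2\times d}\to\R^d$ linear.
\end{cor}

\begin{rmk}
Condition \eqref{disc} says that the cubic is a product of real linear factors. For the generator of \cite{Wa}, the cubic is $\frac12x_1x_2(\alpha_1x_1-\alpha_2x_2)$, so we recover the existence theorem there. The examples of non-uniqueness in \cite{Wa} show that uniqueness cannot be added to our statements. When $d=1$, the unsolvable generators form a non-empty open set. Since the criteria do not involve $T$, an unsolvable generator is unsolvable on arbitrarily short intervals.
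\end{rmk}

Our second result holds for every $n$, under the following assumption.
\begin{itemize}
\item[(H3)] $g(z)=g_0(z)+zh(z)$, where $h:\R^{n\times d}\to\R^d$ is linear and $g_0^k(z)$ depends only on $z^{\le k}$ for $k=1,\dots,n$.
\end{itemize}
For $2\le k\le n$, $\eta\in\R^{1\times d}$, $p\in\R^{k-1}$ and $x\in\R^{(k-1)\times d}$, put
\[
f_k(\eta):=g_0^k(0,\eta),\qquad P_{k,p}(x):=g_0^k(x,p^\top x)-p\cdot g_0^{<k}(x).
\]
\begin{itemize}
\item[(H4)] For each $k=2,\dots,n$ and each $\sigma\in\{-1,1\}$, either $\sigma f_k\le0$, or there is $p\in\R^{k-1}$ such that $\sigma P_{k,p}\le0$.
\end{itemize}

\begin{thm}\label{thm:tri}
Let (H3) hold. Then $g$ is solvable if and only if (H4) holds. In particular, solvability does not depend on $h$.
\end{thm}

The last result concerns generators of the form
\begin{equation}\label{sym}
g^i(z)=A(z^i)+z^ih(z)+G(z),\qquad i=1,\dots,n,\quad n\ge2,
\end{equation}
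where $A$ and $G$ are scalar quadratic forms and $h$ is linear. We check in Section 6 that every generator which commutes with the permutations of the rows has this form. Let ${\bf1}=(1,\dots,1)^\top$ and $\bar z=\frac1n\sum_jz^j$.

\begin{cor}\label{cor:sym}
The generator \eqref{sym} is solvable if and only if, for each $\sigma\in\{-1,1\}$, either $\sigma\big(G({\bf1}\eta)-A(\eta)\big)\le0$ for all $\eta\in\R^{1\times d}$, or there is $\pi\in\R^n$ with $\sum_i\pi_i=1$ and
\begin{equation}\label{symcrit}
\sigma\Big(\sum_i\pi_iA(z^i)+G(z)\Big)\le0\quad\text{whenever }\pi^\top z=0 .
\end{equation}
In particular, the generator
\[
g^i(z)=a|z^i|^2+z^ih(z)+\frac bn\sum_j|z^j|^2+c|\bar z|^2
\]
is solvable if and only if $(a+b)(b+c-a)\le0$.
\end{cor}

\begin{rmk}
(i) For $g^i=|z^i|^2+\eps\sum_{j\ne i}|z^j|^2$, we have $a=1-\eps$, $b=n\eps$ and $c=0$. This generator is therefore solvable if and only if
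\[
-\frac1{n-1}\le\eps\le\frac1{n+1}.
\]

(ii) In the $n$-player game of Bensoussan and Frehse \cite{BF1}, the state has drift $V=\sum_jv^j$ and player $i$ pays $\frac12|v^i|^2+\theta v^i\cdot(V-v^i)$ per unit time. The two-player Markovian case is studied in \cite{XZ}. Let $m=n-1$ and $\theta\notin\{1,-1/m\}$. The generator is
\[
g^i=\tfrac12|v^i|^2+\theta v^i\cdot(V-v^i)+z^i\cdot V,\qquad\text{where }(1-\theta)v^i+\theta V+z^i=0 .
\]
Here $b=0$, and
\[
a=\frac{1-2\theta}{2(1-\theta)^2},\qquad a-c=\frac{1+(2m-1)\theta+2m^2\theta^2}{2(1-\theta)(1+m\theta)^2}.
\]
The last numerator is always positive. Hence, for every number of players, the generator is solvable if and only if $\theta\notin(\frac12,1)$.
\end{rmk}

\section{Existence of a global solution: proof of the sufficiency in Theorem \ref{thm:tri}}

We shall use the following property of a generator.
\begin{itemize}
\item[(L)] For each $R>0$, there are $\varphi\in C^2(\R^n)$ and $C>0$ such that, for all $|y|\le R$, $z\in\R^{n\times d}$ and $\theta\in[0,1]$,
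\[
C^{-1}|y|^2\le\varphi(y)\le C|y|^2,\qquad|D\varphi(y)|\le C|y|,\qquad\Lc_{\theta g}\varphi(y,z)\ge|z|^2 .
\]
\end{itemize}
Under (L), It\^o's formula and localization show that, for any $[0,1]$-valued process $\theta$,
\begin{equation}\label{bmo}
\dd Y=-\theta g(Z)\dd t+Z\dd B\ \text{ and }\ |Y|\le R\quad\Longrightarrow\quad\|Z\|_\BMO^2\le CR^2 .
\end{equation}

\begin{lem}\label{lem:L}
Property (L) holds in each of the following cases:
\begin{itemize}
\item[(i)] $g$ satisfies (H3);
\item[(ii)] $n=2$, and there are pairwise linearly independent bounding vectors $\nu_1,\nu_2,\nu_3$ with sum zero.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to find a smooth $\varphi_0$, with $\varphi_0(0)=0$, $D\varphi_0(0)=0$ and $D^2\varphi_0>0$ everywhere, such that for $|y|\le R$ and $\theta\in[0,1]$,
\begin{equation}\label{tangent}
z\ne0,\quad D\varphi_0(y)^\top z=0\quad\Longrightarrow\quad\Lc_{\theta g}\varphi_0(y,z)>0 .
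\end{equation}
Indeed,
\[
\Lc_{\theta g}(e^{\mu\varphi_0}-1)=\mu e^{\mu\varphi_0}\Big(\Lc_{\theta g}\varphi_0+\frac\mu2|D\varphi_0^\top z|^2\Big).
\]
For large $\mu$, this is positive on the compact set $\{|y|\le R,\ |z|=1,\ \theta\in[0,1]\}$. A multiple of $e^{\mu\varphi_0}-1$ then satisfies (L).

(i) The term $zh(z)$ does not contribute in \eqref{tangent}. Choose $\lambda>0$ with $|g_0^k(z)|\le\frac\lambda4|z^{\le k}|^2$ for all $k$. Put
\[
\varphi_0(y)=\sum_ka_k\big(\cosh(\lambda y^k)-1\big),\qquad a_n=1,\qquad a_k=2\cosh(\lambda R)\sum_{j>k}a_j\quad(k<n).
\]
Then, for $z\neq0$,
\[
\Lc_{\theta g_0}\varphi_0(y,z)\ge\frac{\lambda^2}4\sum_ka_k\cosh(\lambda y^k)\big(|z^k|^2-|z^{<k}|^2\big)>0 .
\]

(ii) Put $\varphi_0(y)=\sum_j(e^{\lambda\nu_j\cdot y}-1)$, $w_j=e^{\lambda\nu_j\cdot y}$ and $\zeta_j=\nu_j^\top z$. For given $y$, order the indices so that $w_1\ge w_2\ge w_3$. If $D\varphi_0^\top z=0$, then $\sum_jw_j\zeta_j=0$, and so
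\[
\sum_jw_j|\zeta_j|\le2\big(w_2|\zeta_2|+w_3|\zeta_3|\big)\le Cw_2|z| .
\]
Pairwise independence gives $\sum_jw_j|\zeta_j|^2\ge w_2(|\zeta_1|^2+|\zeta_2|^2)\ge C^{-1}w_2|z|^2$. By \eqref{bounding},
\[
\Lc_{\theta g}\varphi_0(y,z)\ge\big(C^{-1}\lambda^2-C\lambda\big)w_2|z|^2,
\]
with $C$ independent of $\lambda$ and $y$. It remains to take $\lambda$ large.
\end{proof}

Fix a bounded $\xi$. For $m\ge1$ and $s\in[0,T]$, let $\Yc_m(s)$ be the set of bounded continuous adapted processes $Y$ on $[s,T]$ such that
\[
Y_t=\xi+\int_t^T\theta_rg(Z_r)\dd r-\int_t^TZ_r\dd B_r,\qquad t\in[s,T],
\]
for some $Z\in\BMO$ and some progressively measurable $[0,1]$-valued $\theta$ with $\theta=1$ on $\{|Z|\le m\}$. These sets decrease with $m$.

\begin{pro}\label{pro:ex}
Assume (L), and that $M:=\sup\{\|Y\|_\infty:Y\in\Yc_1(s),\ s\in[0,T]\}$ is finite. Then BSDE \eqref{bsde} has a solution in $\s^\infty\times\BMO$.
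\end{pro}

\begin{proof}
\emph{Step 1: consistent families.} Let $D_m=\{jT2^{-m}:0\le j\le2^m\}$ and $D=\bigcup_mD_m$. Below, $F$ and $G$ denote finite subsets of $D$ containing $T$. Let $H_F=\prod_{t\in F}L^2(\F_t;\R^n)$, and let $\pi_F$ be the restriction to $F$. Consider a family of sets $A_F\subset H_F$, whose elements have all their components bounded by $M$, with $A_{\{T\}}=\{\xi\}$. We call it \emph{consistent} if:
\begin{itemize}
\item[(a)] $\pi_FA_G\subset A_F$ for $F\subset G$, with equality if $G\setminus F\subset[0,\min F)$;
\item[(b)] $\sum_j{\bf1}_{E_j}a^j\in A_F$ whenever $a^j\in A_F$ and $(E_j)$ is a countable $\F_{\min F}$-measurable partition of $\Omega$.
\end{itemize}
By (a), all the sets of a consistent family are non-empty.

We claim that if $(A^m_F)_F$, $m\ge1$, is a decreasing sequence of consistent families, then the \emph{limit family} $A_F=\bigcap_m\overline{A^m_F}$ is consistent. The inclusion in (a) is clear. Property (b) passes to the limit for finite partitions, and then holds for countable ones because $A_F$ is closed and bounded by $M$.

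For the equality in (a), it is enough to treat $G=F\cup\{s\}$ with $s<\min F$. Given $a\in A_F$, choose $a^m\in A_F^m$ with $\|a^m-a\|\le2^{-m}$, so that $a^m\to a$ a.s. Extend $a^m$ to $(b^m,a^m)\in A^m_G$. The $b^m$ are bounded and $\F_s$-measurable. Hence there are $\F_s$-measurable random integers $m_1<m_2<\cdots$ such that $b^{m_j}$ converges a.s. to some $b$ (see \cite{KS}). Since $m_j\ge j$, property (b) gives $(b^{m_j},a^{m_j})\in A_G^j$. This sequence converges to $(b,a)$ in $H_G$, so $(b,a)\in A_G$. The claim follows.

\emph{Step 2: selection of a convergent sequence.} For each $m$, the sets
\[
\big\{(Y_t)_{t\in F}:Y\in\Yc_m(\min F)\big\}
\]
form a consistent family. Indeed, (b) follows from \eqref{bmo}. To extend $Y\in\Yc_m(s)$ to earlier times, we solve the BSDE with terminal value $Y_s$ and a bounded Lipschitz generator $\theta(z)g(z)$, where $0\le\theta\le1$ and $\theta(z)=1$ for $|z|\le m$. Let $(A^0_F)$ be the limit of these families.

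Consider the consistent families of closed sets contained in $(A_F^0)$. There are countably many $F$ and each $H_F$ is separable. So the intersection of a chain of such families is the intersection of a decreasing sequence from the chain, and it is consistent by Step 1. Zorn's lemma gives a minimal such family $(A_F)$.

Put $\hat A^m_F=\pi_FA_{F\cup D_m}\subset A_F$. By (a), we also have $\hat A_F^m=\pi_FA_{F_m}$ with $F_m=(F\cup D_m)\cap[\min F,T]$. From this expression, each family $(\hat A_F^m)_F$ is consistent, and these families decrease with $m$. By minimality, their limit family is $(A_F)$. In particular,
\[
\pi_{D_m}A_{D_{m+1}}\ \text{ is dense in }\ A_{D_m},\qquad m\ge1 .
\]
We can thus choose successively $a^m\in A_{D_m}$ with $\|\pi_{D_m}a^{m+1}-a^m\|\le2^{-m}$. Since $A_{D_m}\subset A^0_{D_m}$, there is $Y^m\in\Yc_m(0)$ with $\|\pi_{D_m}Y^m-a^m\|\le2^{-m}$. Consequently, for each $t\in D$, the sequence $Y^m_t$ converges in $L^2$ to some $\eta_t$.

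\emph{Step 3: the limit is continuous.} Take $\varphi$ from (L) with $R=2M$. If $c$ is $\F_t$-measurable and $|c|\le M$, then $\varphi(Y^m-c)$ is a submartingale on $[t,T]$.

For deterministic $c$, it follows that $(\varphi(\eta_t-c))_{t\in D}$ is a bounded submartingale. It therefore has one-sided limits along $D$. Its right limits, completed by $\varphi(\xi-c)$ at time $T$, form a c\`adl\`ag submartingale $S$, and $\varphi(\eta_t-c)\le S_t$ for $t\in D$. Martingales of the Brownian filtration are continuous, so the Doob--Meyer decomposition gives $S_{t-}\le S_t$ for all $t$.

These properties hold a.s. for all $c$ in a countable dense subset of the ball of radius $M$. If $u$ and $v$ are cluster points of $\eta$ at $t$ from the same side, then $\varphi(u-c)=\varphi(v-c)$ for all such $c$. Letting $c\to v$ gives $u=v$. Hence the limits $\eta_{t\pm}$ exist; we put $\eta_{T+}=\xi$. Moreover,
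\[
\varphi(\eta_{t-}-c)\le\varphi(\eta_{t+}-c)\quad(0<t\le T),\qquad\varphi(\eta_t-c)\le\varphi(\eta_{t+}-c)\quad(t\in D).
\]
Letting $c\to\eta_{t+}$, we see that $\eta$ extends to a continuous adapted process $Y$ on $[0,T]$.

\emph{Step 4: passage to the limit.} Fix $l$. For $t\in[0,T]$, let $t'$ be the first point of $D_l$ in $[t,T]$. The submartingale property with $c=Y_t$ gives
\[
|Y^m_t-Y_t|^2\le C\,\E_t|Y^m_{t'}-Y_t|^2\le C\,\E_t\Big[\max_{r\in D_l}|Y^m_r-Y_r|^2+\sup_{|r-r'|\le T2^{-l}}|Y_r-Y_{r'}|^2\Big].
\]
Apply Doob's inequality, let $m\to\infty$, and then let $l\to\infty$. We get $\E\sup_t|Y^m_t-Y_t|^4\to0$. Let $(Z^m,\theta^m)$ correspond to $Y^m$. It\^o's formula yields
\[
\E\int_0^T|Z^m_t-Z^l_t|^2\dd t\le C\,\E\Big[\sup_t|Y_t^m-Y_t^l|\int_0^T\big(|Z_t^m|^2+|Z_t^l|^2\big)\dd t\Big].
\]
By \eqref{bmo} and the Cauchy--Schwarz inequality, the right side tends to zero as $m,l\to\infty$. So $Z^m$ converges in $\mathcal H^2$ to some $Z$. Since $\theta^m=1$ on $\{|Z^m|\le m\}$, we have $\theta^mg(Z^m)\to g(Z)$ in $L^1({\rm d}\PP\times{\rm d}t)$. Hence $(Y,Z)$ solves \eqref{bsde}, and $Z\in\BMO$ by \eqref{bmo}.
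\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:tri}]
By Lemma \ref{lem:L} and Proposition \ref{pro:ex}, it suffices to bound the elements $Y\in\Yc_1(s)$ uniformly. Let $\Q$ be the probability under which $B^\Q=B-\int\theta h(Z)\dd t$ is a Brownian motion. Then
\[
\dd Y=-\theta g_0(Z)\dd t+Z\dd B^\Q .
\]
We work under $\Q$. We show by induction on $k$ that $\|Y^{\le k}\|_\infty$ and $\|Z^{\le k}\|_\BMO$ are bounded in terms of $g_0$ and $\|\xi\|_\infty$ only. Let $\sigma\in\{-1,1\}$.

If $k\ge2$ and $\sigma f_k\le0$, then $\sigma g_0^k(z)\le C|z^{<k}|(|z^k|+|z^{<k}|)$. Lemma \ref{lem:A1} and the induction hypothesis give $\sigma Y^k\le C$.

Otherwise, $g_0^{\le k}$ has a bounding vector $\nu=\sigma(-p,1)\in\R^k$. This follows from (H4) if $k\ge2$, and is trivial, with $\nu=\sigma$, if $k=1$. By \eqref{bounding} and Lemma \ref{lem:A1} with $b=0$, we get $\nu\cdot Y^{\le k}\le|\nu|\,\|\xi\|_\infty$. Since $Y^{<k}$ is already bounded, again $\sigma Y^k\le C$.

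Thus $\|Y^{\le k}\|_\infty\le C$. Applying \eqref{bmo} under $\Q$ to the generator $g_0^{\le k}$, which satisfies (L), we bound $\|Z^{\le k}\|_\BMO$. This completes the induction.
\end{proof}

\section{Non-existence: proof of the necessity in Theorem \ref{thm:tri}}

We first show that solvability forces an a priori estimate.

\begin{lem}\label{lem:stab}
Assume (L). Let $(Y,Z)$ and $(Y',Z')$ be solutions in $\s^\infty\times\BMO$ for the generator $g$, with $|Y|,|Y'|\le R$ and $|Z|\le K$. Then
\[
\sup_t\E|Y'_t-Y_t|^2\le C\,\E|Y'_T-Y_T|^2,
\]
where $C$ depends only on $(g,T,R,K)$.
\end{lem}

\begin{proof}
Put $U=Y'-Y$ and $V=Z'-Z$. Since $g$ is quadratic, $|g(Z')-g(Z)-g(V)|\le CK|V|$. Take $\varphi$ from (L) with radius $2R$. The drift of $\varphi(U)$ is at least
\[
|V|^2-CK|U||V|\ge-C'\varphi(U).
\]
So $e^{C't}\varphi(U_t)$ is a submartingale, and the estimate follows.
\end{proof}

\begin{lem}\label{lem:unif}
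Assume (L) and that $g$ is solvable. For each $R>0$ there is $M$ such that every $\xi$ with $|\xi|\le R$ admits a solution with $\|Y\|_\infty\le M$.
\end{lem}

\begin{proof}
Suppose not. Then there are terminal values $\xi_m=F_m(B)$, bounded by $R$, for which every solution has $\|Y\|_\infty>m$. The process $\tilde B_t=\sqrt2\,(B_{(T+t)/2}-B_{T/2})$, $t\in[0,T]$, is a Brownian motion independent of $\F_{T/2}$. Let $(E_m)$ be an $\F_{T/2}$-measurable partition into events of positive probability. Let $(Y,Z)$ be a solution for the terminal value $\sum_m{\bf1}_{E_m}F_m(\tilde B)$.

Condition on the path of $B$ up to time $T/2$. By the homogeneity of $g$, for almost every such path in $E_m$, the pair $(Y_{(T+t)/2},Z_{(T+t)/2}/\sqrt2)$ solves the BSDE driven by $\tilde B$ with terminal value $F_m(\tilde B)$. Its first component is bounded by $\|Y\|_\infty$, and its second one is in $\BMO$ by \eqref{bmo}. Hence $\|Y\|_\infty>m$ for all $m$, which is absurd.
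\end{proof}

\begin{lem}\label{lem:transfer}
Assume (H3) and that $g$ is solvable. For each $R>0$ there is $M$ with the following property. If $(Y,Z)$ is a solution for the generator $g_0$, both $Y$ and $Z$ are bounded, and $|Y_T|\le R$, then $\|Y\|_\infty\le M$.
\end{lem}

\begin{proof}
Let $M$ be given by Lemma \ref{lem:unif} for the radius $R+1$. Let $|Z|\le K$. Approximate $Z$ in $\mathcal H^2$ by processes $Z^j=\Phi^j(B)$ bounded by $K$. We take them constant on the intervals of a finite deterministic partition, each value being a Borel function of the path up to the left endpoint. Then
\[
Y^j:=Y_0-\int_0^\cdot g_0(Z^j_t)\dd t+\int_0^\cdot Z^j_t\dd B_t=:\Psi^j(B)
\]
is defined path by path, and converges to $Y$ uniformly in probability.

The equation $\beta^j=B-\int_0^\cdot h(\Phi^j_t(\beta^j))\dd t$ can be solved interval by interval, and its solution is adapted. The processes $\hat Y^j=\Psi^j(\beta^j)$ and $\hat Z^j=\Phi^j(\beta^j)$ satisfy
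\[
\dd\hat Y^j=-g(\hat Z^j)\dd t+\hat Z^j\dd B .
\]
By Girsanov's theorem, $\beta^j$ is a Brownian motion under a probability $\Q^j$. The kernels $h(\hat Z^j)$ are uniformly bounded, so the densities ${\rm d}\Q^j/{\rm d}\PP$ and their inverses have uniformly bounded second moments. Thus, for any events $E_j$, we have $\PP(E_j)\to0$ if and only if $\Q^j(E_j)\to0$. Note that the law of $\hat Y^j$ under $\Q^j$ is that of $Y^j$ under $\PP$.

Let $\tau_j$ be the first time when $|\hat Y^j|\ge\|Y\|_\infty+1$, or $T$ if there is none. With probability tending to one, $\tau_j=T$ and $|\hat Y^j_T|\le R+1$. Let $\bar Y^j$ be a solution for $g$, bounded by $M$, with terminal value $\hat Y^j_{\tau_j}{\bf1}_{\{|\hat Y^j_{\tau_j}|\le R+1\}}$. Apply Lemma \ref{lem:stab} to $\hat Y^j_{\cdot\wedge\tau_j}$ and $\bar Y^j$; its constant does not depend on $j$. For each $t$ and $\eps>0$, we get $\PP(|\hat Y^j_t|>M+\eps)\to0$. Passing to $\Q^j$, we get $\PP(|Y^j_t|>M+\eps)\to0$. Therefore $|Y_t|\le M$.
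\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:tri}]
Suppose that $g$ is solvable and that (H4) fails for some $(k,\sigma)$. Changing the sign of the $k$th unknown if necessary, we may assume $\sigma=1$.

\emph{Step 1: a test function.} There is $c>0$ such that
\begin{equation}\label{coercive}
\max_{|x|=1}P_{k,p}(x)\ge c(1+|p|^2),\qquad p\in\R^{k-1}.
\end{equation}
Indeed, the left side is continuous and positive. If $|\eta|=1$ and $f_k(\eta)>0$, then the choice $x=p\eta/|p|$ gives $P_{k,p}(x)=|p|^2f_k(\eta)+O(1+|p|)$ as $|p|\to\infty$.

Put $\lambda=2/c$ and $R^2=8/c^2$. For $y\in\R^{k-1}$ with $|y|<R$, define
\[
\psi(y)=\lambda\ln\big(1-|y|^2/R^2\big)\le0 .
\]
Then $D^2\psi=-2\lambda(R^2-|y|^2)^{-1}I-\lambda^{-1}D\psi D\psi^\top$. Distinguishing the cases $|y|^2\le R^2/2$ and $|y|^2>R^2/2$, we obtain, in operator norm,
\begin{equation}\label{hess}
\|D^2\psi\|\le\frac{4\lambda}{R^2}+\frac2\lambda|D\psi|^2=c\big(1+|D\psi|^2\big).
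\end{equation}
Let $M$ be given by Lemma \ref{lem:transfer} for this $R$, and fix $H>M$.

\emph{Step 2: a solution of the first $k$ equations that starts at height $H$.} The set $\{\psi\ge-H\}$ is compact. By \eqref{coercive}, there are $\delta>0$ and a finitely-valued Borel map $x(\cdot)$ on this set, with $|x(y)|=1$, such that
\begin{equation}\label{local}
P_{k,D\psi(y')}(x(y))\ge\tfrac34c\big(1+|D\psi(y')|^2\big)\quad\text{whenever }|y'-y|\le\delta .
\end{equation}
Fix $r$ with $cr^2T>4H$. Starting from $X_0=0$ and $W_0=H$, define
\[
\dd X=-g_0^{<k}(x_t)\dd t+x_t\dd B,\qquad\dd W=-g_0^k(x_t,p_t^\top x_t)\dd t+p_t^\top x_t\dd B,\qquad p_t=D\psi(X_t).
\]
Here $x_t$ is piecewise constant. It is set to $rx(X_t)$ at time $0$, and again each time $X$ has moved a distance $\delta$ since the last such time. We stop at the first time $\tau$ when $W=0$.

The stochastic integrals cancel in $W-\psi(X)$. By \eqref{hess} and \eqref{local},
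\[
\dd\big(W-\psi(X)\big)=-\Big(P_{k,p_t}(x_t)+\tfrac12{\rm tr}\big(x_t^\top D^2\psi(X_t)x_t\big)\Big)\dd t\le-\tfrac14cr^2\dd t .
\]
Hence, up to time $\tau$,
\[
0\le W_t\le H+\psi(X_t)-\tfrac14cr^2t .
\]
So $X$ stays in $\{\psi\ge-H\}$, and $\tau<T$. Since $X$ has bounded coefficients, there are a.s. finitely many switches, and the construction is well defined. The stopped process $(X,W)$ is a bounded solution for the generator $g_0^{\le k}$, with bounded martingale integrand. Its terminal value is $(X_\tau,0)$, with $|X_\tau|\le R$.

\emph{Step 3: the contradiction.} Choose terminal values $\xi_m$ as in Lemma \ref{lem:A2}, with $|\xi_m|\le R$, converging in $L^2$ to $(X_\tau,0,\dots,0)\in\R^n$. That lemma gives solutions $(Y^m,Z^m)$ for the generator $g_0$ with $Y^m$ and $Z^m$ bounded. By Lemma \ref{lem:transfer}, $\|Y^m\|_\infty\le M$ for all $m$.

The first $k$ components of $Y^m$ form a solution for $g_0^{\le k}$, which satisfies (L). Apply Lemma \ref{lem:stab} to this generator, with $(X,W)$ as the solution with bounded integrand. It shows that the $k$th component of $Y^m_0$ tends to $W_0=H$. This contradicts $H>M$.
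\end{proof}

\section{Systems of two equations: proof of Theorem \ref{thm:two} and Corollary \ref{cor:disc}}

In this section $n=2$. We need the following lemma.

\begin{lem}\label{lem:apex}
For every bounded $\xi$ and every $\delta>0$, there is $\Lambda\in\s^\infty$ with $\Lambda_T=\xi$ and $\dd\Lambda=-\kappa\dd t+\zeta\dd B$, where $\kappa=(\kappa_1,\kappa_2)$ satisfies
\[
|\kappa_1|+|\zeta|^2\le\delta\kappa_2,\qquad\sup_\tau\Big\|\E_\tau\int_\tau^T\kappa_2\dd t\Big\|_\infty<\infty .
\]
\end{lem}

\begin{proof}
Put $\sigma_0=0$ and
\[
\sigma_j=\inf\big\{t\ge(\sigma_{j-1}+T)/2:\ \E_t|\xi-\E_t\xi|^2\le4^{-j}\big\},\qquad j\ge1 .
\]
The conditional variance is continuous and vanishes at $T$, so $\sigma_j<T$, and $\sigma_j\uparrow T$. Let $\xi_j=\E_{\sigma_j}\xi$. For $j\ge1$ we have $\E_{\sigma_j}|\xi_{j+1}-\xi_j|\le2^{-j}$. Since these increments are bounded, for every $\gamma>0$,
\begin{equation}\label{incr}
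\E_{\sigma_j}e^{\gamma|\xi_{j+1}-\xi_j|}\le1+C_\gamma2^{-j}.
\end{equation}

Let $A$ start at $\xi_0$, move linearly from $\xi_{j-1}$ to $\xi_j$ on $[\sigma_j,(\sigma_j+T)/2]$ for each $j\ge1$, and be constant elsewhere. It is bounded, adapted and absolutely continuous, with $A_T=\xi$. On $\{\sigma_{j-1}\le t<\sigma_j\}$,
\[
V_t:=\int_t^T|A'_s|\dd s\le4\|\xi\|_\infty+\sum_{l\ge j}|\xi_{l+1}-\xi_l| .
\]
By \eqref{incr} and successive conditioning, $\E_te^{\gamma V_t}$ is bounded uniformly in $(t,\omega)$, for every $\gamma$.

Put $\alpha=1+1/\delta$ and $H_t=\frac\delta2\ln\E_te^{2\alpha V_t/\delta}$. Then $H$ is bounded and $H_T=0$. By martingale representation, for some $\varrho$,
\[
\dd H=-\big(\alpha|A'|+|\varrho|^2/\delta\big)\dd t+\varrho\dd B .
\]
For $\Lambda=A+H{\bf e}_2$, we have $|\kappa_1|\le|A'|$, $|\zeta|=|\varrho|$ and $\kappa_2\ge(|A'|+|\varrho|^2)/\delta$. The last assertion holds because the second component of $\Lambda$ is a bounded supermartingale with drift $-\kappa_2$.
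\end{proof}

\begin{pro}\label{pro:cone}
Suppose that no vector $\nu$ with $\nu_2\ge-|\nu_1|$ is bounding. Then $g$ is solvable.
\end{pro}

\begin{proof}
We look for $Y=\Lambda+N$, where $\Lambda$ comes from Lemma \ref{lem:apex}. The process $N$ will be confined to a large drop-shaped region and steered to its tip, which is the origin.

\emph{Step 1: directions with inward drift.} Let $\Gamma=\{\nu:|\nu|=1,\ \nu_2\ge-|\nu_1|\}$ and $\nu^\perp=(\nu_2,-\nu_1)^\top$. The matrices with $\nu^\top z=0$ are those of the form $\nu^\perp\eta$, $\eta\in\R^{1\times d}$. By hypothesis and compactness, there are $c_0,\delta_0>0$ and a finitely-valued Borel map $\eta(\cdot)$ on $\Gamma$, with $|\eta(\cdot)|=1$, such that
\[
\nu\cdot g(u)\ge4c_0\qquad\text{for }u=\nu^\perp\eta(\nu'),\quad\nu,\nu'\in\Gamma,\quad|\nu-\nu'|\le\delta_0 .
\]
On $\Gamma$ we have $|\nu-{\bf e}_2|\le3|\nu_1|=3|u^2|$. Hence, for $\mu$ large, these $u$ also satisfy
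\[
g^2(u)+\frac\mu2|u^2|^2\ge3c_0 .
\]
Choose $K$ such that $|g(\zeta+U)-g(U)|\le c_0|U|^2+K|\zeta|^2$ for all $\zeta,U\in\R^{2\times d}$. Apply Lemma \ref{lem:apex} with $\delta=1/(3+3K)$. For $U=\rho u$ with $\rho\ge0$ and $u$ as above, we then have
\begin{equation}\label{drifts}
\nu\cdot g(\zeta+U)\ge3c_0\rho^2-K\delta\kappa_2,\qquad g^2(\zeta+U)+\frac\mu2|U^2|^2\ge2c_0\rho^2-K\delta\kappa_2 .
\end{equation}

\emph{Step 2: the region.} For $N=(x,w)$ with $w>0$, put
\[
q=\frac xw,\qquad S(N)=q^2+\frac wL,\qquad O=\{S<1\},
\]
where $L$ is to be chosen. On $O$ we have $|x|<w<L$, and
\[
DS=\frac2w\Big(q,\ \frac w{2L}-q^2\Big)\ne0,\qquad\nu(N):=\frac{DS}{|DS|}\in\Gamma .
\]
This formula also shows that
\begin{equation}\label{low}
\nu_2(N)\le-\tfrac13\qquad\text{if }\tfrac12\le S<1\text{ and }w\le L/100 .
\end{equation}
We claim that, for $L$ large and $e=\nu(N)^\perp$,
\begin{equation}\label{curv}
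e^\top D^2S\,e\le2c_0|DS|\qquad\text{on }\{\tfrac12\le S<1\}.
\end{equation}
By scaling, it suffices to bound $e^\top D^2S\,e/|DS|$ on this set when $L=1$. For $w\ge\frac14$, this follows from compactness. For $w\le\frac14$, we have $|q|\ge\frac12$ and $|DS|\ge1/w$. Using $DS\cdot e=0$, we compute
\[
e^\top D^2S\,e=e_2^2\Big(\frac1{2q^2}+\frac2w\Big)\le2+\frac2w\le3|DS| .
\]
This proves the claim, and we fix such an $L$.

\emph{Step 3: the process $N$.} Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $t<T$, put
\[
\eps_t=\frac{L(T-t)}{100\,T},\qquad r_t^2=\frac{\kappa_2}{c_0}+\frac1{T-t}.
\]
Starting from $N_0=(0,L/4)$, solve
\[
\dd N=\big(\kappa-g(\zeta+U)\big)\dd t+U\dd B,\qquad U_t=\rho_t\,\nu(N_t)^\perp\eta_t,\qquad\rho_t=r_t\,\chi(w_t/\eps_t).
\]
Here $\eta_t$ is set to $\eta(\nu(N_t))$ at time $0$, and again each time $\nu(N)$ has moved a distance $\delta_0$ since the last such time. Between these times the coefficients are locally Lipschitz in $N\in O$. Their local bounds and Lipschitz constants are of order $r_t$ for the diffusion and $r_t^2+|\zeta_t|^2$ for the drift. Since $r^2$ and $|\zeta|^2$ are locally integrable on $[0,T)$, there is a unique local strong solution.

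As $DS^\top U=0$, the process $S(N)$ is absolutely continuous. By \eqref{drifts} and \eqref{curv}, when $S(N)\ge\frac12$,
\[
\frac{\rm d}{{\rm d}t}S(N)\le|DS|\big(\nu\cdot\kappa+K\delta\kappa_2-2c_0\rho^2\big)\le|DS|\big((\nu_2+\tfrac13)\kappa_2-2c_0\rho^2\big).
\]
The right side is non-positive: for $w\le L/100$ by \eqref{low}, and for $w\ge L/100$ because then $c_0\rho^2\ge\kappa_2$. Hence $S(N)\le\frac12$ at all times.

When $w\le\eps_t/2$, we have $U=0$ and ${\rm d}w/{\rm d}t=\kappa_2-g^2(\zeta)\ge0$. Since $\eps_t$ decreases, $w_t\ge\eps_t/2$ at all times. So, on each interval $[0,t]$ with $t<T$, the process $N$ stays in a compact subset of $O$. It is continuous, and $\nu(\cdot)$ is uniformly continuous on that subset, so the switching times do not accumulate before $T$. Thus $N$ is defined on $[0,T)$.

\emph{Step 4: convergence to the tip.} By \eqref{drifts}, the drift of $e^{-\mu w}$ is at least $\mu e^{-\mu w}(2c_0\rho^2-2\kappa_2)$. Since $0\le w\le L$, for every stopping time $\tau$,
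\[
\E_\tau\int_\tau^T\rho_t^2\dd t\le C\Big(1+\E_\tau\int_\tau^T\kappa_2\dd t\Big)\le C .
\]
Hence $U\in\BMO$, and $N_t$ has a limit $N_T$ as $t\to T$. On $\{w_T>0\}$ we would have $\rho_t^2\ge1/(T-t)$ near $T$, which is not integrable. Therefore $w_T=0$ a.s., and $N_T=0$ because $|x|\le w$. The pair $(\Lambda+N,\zeta+U)$ belongs to $\s^\infty\times\BMO$ and solves \eqref{bsde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose first that (H1) holds. Then $g^1(z)=z^1h(z)$ for a linear map $h$. So (H3) holds with $g_0=(0,\,g^2-z^2h)$, and $P_{2,p}=P_p$ and $f_2=P_\infty$. By Theorem \ref{thm:tri}, $g$ fails to be solvable if and only if (H2) holds either for $g$ or for the equivalent generator obtained by changing the sign of $Y^2$. This proves the ``if'' part. It also proves the ``only if'' part when $g$ is equivalent to a generator satisfying (H1).

It remains to show that every other $g$ is solvable. Let $\mathcal N$ be the set of its unit bounding vectors, which is compact and possibly empty. It contains no pair $\pm\nu$, since otherwise (H1) would hold with $\nu\cdot Y$ as the first unknown.

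Suppose that $0$ lies in the convex hull of $\mathcal N$. By Carath\'eodory's theorem and the absence of opposite pairs, there are three pairwise independent bounding vectors $\nu_1,\nu_2,\nu_3$ with sum zero. Property (L) holds by Lemma \ref{lem:L}. By \eqref{bounding} and Lemma \ref{lem:A1}, every $Y\in\Yc_1(s)$ satisfies $\nu_j\cdot Y\le|\nu_j|\,\|\xi\|_\infty$ for $j=1,2,3$. These inequalities bound $Y$, and Proposition \ref{pro:ex} applies.

Otherwise, $\mathcal N$ is strictly separated from $0$. After a rotation, all bounding vectors satisfy $\nu_2<-\eps|\nu_1|$ for some $\eps>0$. Rescaling the first unknown, we can take $\eps=1$. Proposition \ref{pro:cone} then applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
The cubic is $\det(x,q(x))$, and the left side of \eqref{disc} is its discriminant. The sign of the discriminant is the same for equivalent generators. A real binary cubic has a non-trivial real zero, so we may assume that $c_3=0$, which is (H1). Then
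\[
P_p(\eta)=(c_0+c_1p+c_2p^2)|\eta|^2,
\]
and the discriminant equals $c_2^2(c_1^2-4c_0c_2)$. By the first paragraph of the preceding proof, $g$ is not solvable exactly when $c_1^2<4c_0c_2$, that is, when the discriminant is negative. In this case $g_0^1=0$, and $g_0^2=c_0|z^1|^2+c_1z^1\cdot z^2+c_2|z^2|^2$ is definite. Completing the square and rescaling the two unknowns turns $g_0$ into \eqref{fdr}.
\end{proof}

\section{Symmetric systems: proof of Corollary \ref{cor:sym}}

We first justify the remark made after \eqref{sym}. If $g$ commutes with the permutations of the rows, then $g^1$ is invariant under the permutations of $z^2,\dots,z^n$. It is therefore a sum of a quadratic form in $z^1$, a bilinear form in $(z^1,\bar z)$, a quadratic form in $\bar z$, and a term $\sum_jA_1(z^j)$ with $A_1$ a quadratic form. Permuting the rows gives \eqref{sym}.

Now let $g$ have the form \eqref{sym}, and write $A(\eta)=\eta S\eta^\top$ with $S$ symmetric. Take $Y^i-Y^n$ ($i<n$) and $Y^n$ as new unknowns. Put $x^i=z^i-z^n$, $w=z^n$ and $\tilde h=h+2Sw^\top$. Then
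\[
g^i-g^n=A(x^i)+x^i\tilde h\quad(i<n),\qquad g^n=G(z)-A(w)+w\tilde h .
\]
So (H3) holds. For $k<n$, condition (H4) is satisfied with $p=0$. For $k=n$, we have $f_n(\eta)=G({\bf1}\eta)-A(\eta)$. Put $\pi_i=-p_i$ for $i<n$ and $\pi_n=1+\sum_ip_i$. The relation $w=p^\top x$ reads $\pi^\top z=0$, and under this relation
\[
P_{n,p}(x)=\sum_i\pi_ig^i(z)=\sum_i\pi_iA(z^i)+G(z).
\]
The first assertion now follows from Theorem \ref{thm:tri}.

In the particular case, $f_n(\eta)=(b+c-a)|\eta|^2$. For $\pi={\bf1}/n$ and $\pi^\top z=0$, the bracket in \eqref{symcrit} equals $\frac{a+b}n\sum_j|z^j|^2$. Hence $g$ is solvable if $(a+b)(b+c-a)\le0$.

Conversely, suppose that $a+b$ and $b+c-a$ are non-zero and have the same sign $\sigma$. Let $\sum_i\pi_i=1$, $u_i=\pi_i-1/n$ and $|\eta|=1$. The matrix $z=({\bf e}_i-\pi_i{\bf1})\eta$ satisfies $\pi^\top z=0$, and for it the bracket in \eqref{symcrit} equals
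\[
(a+b)\frac{n-1}{n^2}+a\Big(1-\frac2n\Big)u_i+(b+c-a)u_i^2 .
\]
Since $\sum_iu_i=0$, the sum of these numbers over $i$ is non-zero with sign $\sigma$. So \eqref{symcrit} fails for every $\pi$, and $g$ is not solvable. \qed

\appendix
\section{Two auxiliary results}

The first lemma does not use martingale representation. It therefore remains valid after an equivalent change of probability, with the corresponding Brownian motion.

\begin{lem}\label{lem:A1}
Let $U$ be a bounded scalar process with $\dd U=-F\dd t+V\dd B$ and $V\in\mathcal H^2$. Let $a,b\in\BMO$ be non-negative. If $F\le a(|V|+b)$, then
\[
U\le\|U_T^+\|_\infty+C\|b\|_\BMO .
\]
If $|F|\le a(|V|+b)$, then
\[
\|U\|_\infty+\|V\|_\BMO\le C\big(\|U_T\|_\infty+\|b\|_\BMO\big).
\]
In both cases, $C$ depends only on a bound for $\|a\|_\BMO$.
\end{lem}

\begin{proof}
Let $\Q$ be defined by the Girsanov kernel $aV/|V|$, taken to be zero on $\{V=0\}$. Under $\Q$, the process $U+\int ab\dd t$ is a local submartingale dominated by an integrable random variable. Hence $U_t\le\E^\Q_t[U_T+\int_t^Tab\dd s]$. The first estimate follows from the Cauchy--Schwarz inequality and the equivalence of the $\BMO$ norms.

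In the second case, we apply the first estimate to $\pm U$. It\^o's formula for $U^2$ gives
\[
\E_\tau\int_\tau^T|V|^2\dd t\le\|U\|_\infty^2+2\|U\|_\infty\,\E_\tau\int_\tau^Ta(|V|+b)\dd t,
\]
and Young's inequality completes the proof.
\end{proof}

The next lemma bounds $Z$ through the Malliavin derivative of $Y$, a method used in \cite{BE,HR,JZ}. It does not require (H4).

\begin{lem}\label{lem:A2}
Let $g_0$ be as in (H3). Let $\xi=\Phi(B_{t_1},\dots,B_{t_l})$, where $\Phi$ is smooth and bounded together with all its derivatives. Then the BSDE with generator $g_0$ and terminal value $\xi$ has a solution with both $Y$ and $Z$ bounded.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth $[0,1]$-valued function with compact support, equal to $1$ on $[-1,1]$. Define $g_N$ by replacing each row $z^i$ in $g_0(z)$ by $z^i\chi(|z^i|/N)$. Then $g_N$ is smooth with bounded derivatives, and $g_N^k$ depends only on $z^{\le k}$. Uniformly in $N$,
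\[
|g_N^k(z)|\le C|z^{\le k}|^2,\qquad|Dg_N^k(z)|\le C|z^{\le k}| .
\]
Let $(Y,Z)$ be the solution for $g_N$; the process $Y$ is bounded. By \cite[Proposition 5.3]{EPQ}, this solution is Malliavin differentiable and $Z_r=D_rY_r$. Moreover, in each Brownian direction, $(D_rY,D_rZ)$ solves on $[r,T]$ the linear BSDE with terminal value $D_r\xi$ and generator $Dg_N(Z)[D_rZ]$. For fixed $N$, this equation has bounded coefficients and a bounded terminal value, so $D_rY$ is bounded.

We show by induction on $k$ that $\|Z^k\|_\infty$ and $\|D_rZ^k\|_\BMO$ are bounded independently of $N$ and $r$. Suppose this is true for all indices smaller than $k$. Then $|g_N^k(Z)|\le C(1+|Z^k|^2)$. The usual scalar estimates, obtained from It\^o's formula for $e^{\gamma|Y^k|}$ with $\gamma$ large (see \cite[Lemma A.1]{FHT1}), give $\|Y^k\|_\infty+\|Z^k\|_\BMO\le C$.

The drift of $D_rY^k$ is bounded in absolute value by $C|Z^{\le k}|\big(|D_rZ^k|+|D_rZ^{<k}|\big)$. Lemma \ref{lem:A1} therefore bounds $\|D_rY^k\|_\infty$ and $\|D_rZ^k\|_\BMO$, and hence also $\|Z^k\|_\infty$. This completes the induction. For $N$ large, the truncation is inactive.
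\end{proof}

\end{document}
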